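\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\sel}{sel}
\newcommand{\Bleq}{\leq_B}
\newcommand{\Bsim}{\sim_B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
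\newcommand{\cW}{\mathcal{W}}

\title{\textbf{Connectedness Relations on Polish Spaces\\ with Few Triods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find optimal bounds for the Borel complexity of three connectedness relations on Polish spaces that contain no uncountable family of pairwise disjoint triods. These spaces include all $G_\delta$ subsets of the plane and of any other surface. On each of them, the arc-connection and the chain continuum-connection relations are Borel reducible to $E_0$, and the continuum-connection relation is Borel reducible to $E_1$. In particular, all three relations are Borel. This extends the theorem of Hevessy, Uyar and Vejnar on arc-connection in the plane, removes local compactness from their bounds for the other two relations in the plane, and answers four of their five questions.
\end{abstract}

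\section{Introduction}

There are several ways to say that two points of a metric space $X$ are connected. We work with the three considered by Hevessy, Uyar and Vejnar \cite{HUV}:
\begin{align*}
xE^A_Xy &\iff x=y \text{ or } x \text{ and } y \text{ lie on an arc in } X,\\
xE^C_Xy &\iff x \text{ and } y \text{ lie in a continuum in } X,\\
xE^{CC}_Xy &\iff x \text{ and } y \text{ are joined by an $\varepsilon$-chain for every } \varepsilon>0.
\end{align*}
An \emph{$\varepsilon$-chain} joining $x$ and $y$ is a finite sequence of continua in $X$ of diameter less than $\varepsilon$ in which consecutive terms intersect, the first term contains $x$ and the last contains $y$. These are the \emph{arc-connection}, \emph{continuum-connection} and \emph{chain continuum-connection} relations.

For Polish $X$ the relations are analytic, and $E^A_X$ can fail to be Borel already for a compact subset of $\R^3$ \cite{KS,Becker}. The plane behaves differently because, by a theorem of Moore \cite{Moore}, it has no room for uncountably many disjoint triods. Becker and Pol \cite{BP} proved that the arc-connection relation of a planar $G_\delta$ set is Borel as soon as its classes are, and Debs and Saint Raymond \cite{DSR} proved that it is always Borel. The main theorem of \cite{HUV}, see also \cite{Uyar}, is that $E^A_X\Bleq E_0$ for every $G_\delta$ set $X\subset\R^2$.

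Less was known about the other two relations. The bounds $E^C_X\Bleq E_1$ and $E^{CC}_X\Bleq E_0$ were obtained in \cite{HUV} for locally compact $X\subset\R^2$, the first one in fact for all locally compact Polish spaces. Questions 1--4 of that paper ask whether, for an arbitrary planar $G_\delta$ set, these two relations are Borel and satisfy the same bounds.

We answer all four questions affirmatively. We also show that planarity is needed for none of the three relations, since the conclusion of Moore's theorem is enough.

\begin{Main}
Let $X$ be a Polish space, with any compatible metric, in which every family of pairwise disjoint triods is countable. Then $E^A_X$, $E^C_X$ and $E^{CC}_X$ are Borel, and
\[E^A_X\Bleq E_0,\qquad E^C_X\Bleq E_1,\qquad E^{CC}_X\Bleq E_0.\]
In particular, this holds for every $G_\delta$ subset of a surface.
\end{Main}

We call such spaces \emph{countably triodic}. For the arc-connection relation it suffices to make the assumption for simple triods. This gives a statement about all Polish spaces: either $E^A_X\Bleq E_0$, or $X$ contains the product of the Cantor set with a simple triod (Corollary~\ref{cor:dichotomy}). Table~\ref{table} compares our bounds with the earlier ones. Each of them is attained in the plane (Remark~\ref{rem:optimal}).

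\begin{table}[ht]
\centering
\caption{Optimal Upper Bounds}\label{table}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
& locally compact $\subset\R^2$ & $G_\delta\subset\R^2$ & countably triodic Polish\\
& in \cite{HUV} & in \cite{HUV} & in this paper\\
\hline\hline
$E^A_X$ & $E_0$ & $E_0$ & $E_0$ (Theorem~\ref{thm:arc})\\
\hline
$E^C_X$ & $E_1$ & Borelness left open & $E_1$ (Theorem~\ref{thm:continuum})\\
\hline
$E^{CC}_X$ & $E_0$ & Borelness left open & $E_0$ (Theorem~\ref{thm:chain})\\
\hline
\end{tabular}
\end{table}

As in \cite{BP,DSR,HUV}, classes with and without triods are treated separately. For those without triods we prove a general hypersmoothness theorem (Theorem~\ref{thm:system}), valid in every Polish space. The classes with triods are countable in number, and the difficulty is to show that each one is Borel. Debs and Saint Raymond do this for arcs with the help of the arc metric, using the fact that a simple triod contains arbitrarily small simple triods. General triods cannot be shrunk in this way. We therefore use an analogue of their metric on the hyperspace of continua, and we show that membership of a point in a class can be tested on countably many continua that depend on the point in a Borel way (Proposition~\ref{prop:class}). The chain relation is then handled by gluing the continuum-connection relations of small open sets.

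\section{Preliminaries}

This section collects the facts that we use from descriptive set theory and continuum theory. All topological spaces under study are separable and metrizable.

\subsection{Borel Equivalence Relations}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. We write $E\Bleq F$ if some Borel map $f$ satisfies $xEy\iff f(x)Ff(y)$ for all $x,y$, and $E\Bsim F$ if $E\Bleq F\Bleq E$. The relation $E$ is \emph{smooth} if it is Borel reducible to equality on a Polish space, \emph{hypersmooth} if it is the union of an increasing sequence of smooth equivalence relations, and \emph{countable} if its classes are countable. Eventual equality of sequences is denoted by $E_0$ on $2^\N$ and by $E_1$ on $(2^\N)^\N$. See \cite{Gao} for background.

\begin{Theorem}\label{thm:known}
Let $E$ be a Borel equivalence relation.
\begin{enumerate}
\item[(a)] $E$ is hypersmooth if and only if $E\Bleq E_1$ \textup{\cite[Section 8.1]{Gao}}.
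\item[(b)] If $E$ is countable and hypersmooth, then $E\Bleq E_0$ \textup{\cite[Theorems 5.1 and 7.1]{DJK}}.
\item[(c)] If $E$ is hypersmooth, then $E$ is smooth, or $E\Bsim E_0$, or $E\Bsim E_1$ \textup{\cite{HKL,KL}}.
\end{enumerate}
\end{Theorem}

Two standard facts will be used without mention. Smooth relations are Borel reducible to $E_0$. For $i\in\{0,1\}$, if the space is a countable union of $E$-invariant Borel sets on each of which $E$ is Borel reducible to $E_i$, then $E\Bleq E_i$.

\subsection{Continuum Theory and Triods}

A \emph{continuum} is a non-empty compact connected space, possibly a point. The $E^C_S$-classes of a set $S$ are its \emph{continuum components}. We need the following classical facts, see \cite[Chapters IV, V and VIII]{Nadler}.
\begin{enumerate}
\item[(C1)] A non-empty family of continua in $X$ that is closed under intersections of decreasing sequences has a minimal member. In particular, a continuum containing $x$ and $y$ has a subcontinuum irreducible between them.
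\item[(C2)] If $K$ is a non-degenerate continuum and $x\in K$, then the union of the proper subcontinua of $K$ containing $x$ is dense in $K$.
\item[(C3)] A continuum is a Peano continuum if and only if, for every $\varepsilon>0$, it is a finite union of continua of diameter less than $\varepsilon$. Peano continua are arc-wise connected.
\item[(C4)] A Peano continuum containing no simple triod is a point, an arc or a simple closed curve.
\end{enumerate}
Here a \emph{simple triod} is a space homeomorphic to the letter Y, and its branch point is called its \emph{vertex}. Boundary bumping will always be used in the following form.

\begin{Lemma}\label{lem:bump}
Let $K\subset X$ be a continuum and let $F\subset X$ be closed with $K\not\subset F$. Let $P$ be a component of $K\cap F$ and let $V\supset P$ be open. Then there is a continuum $L$ such that $P\subset L\subset K\cap V$ and $L\not\subset F$.
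\end{Lemma}
\begin{proof}
By \cite[Corollary 5.5]{Nadler} there is a continuum $L$ with $P\subsetneq L\subset K\cap V$. As $P$ is a component of $K\cap F$, we have $L\not\subset F$.
\end{proof}

\begin{Definition}
A \emph{weak triod} is the union of three continua which have a common point and none of which is covered by the other two. A set is \emph{atriodic} if it contains no weak triod. A space is \emph{countably triodic} if every family of pairwise disjoint weak triods in it is countable.
\end{Definition}

A \emph{triod} is a continuum having a subcontinuum whose complement has at least three components. Every triod is a weak triod, and every weak triod contains a triod \cite{Sorgenfrey}. So triods would give the same two notions, and we only work with weak triods from now on. Subspaces and countable topological sums of countably triodic spaces are countably triodic.

\begin{Lemma}\label{lem:legs}
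Let $M$ be a continuum and let $L_1,L_2,L_3$ be pairwise disjoint continua, each of which meets $M$ and is not contained in $M$. Then $M\cup L_1\cup L_2\cup L_3$ is a weak triod.
\end{Lemma}
\begin{proof}
This is witnessed by the three continua $M\cup L_i$.
\end{proof}

Both parts of the next lemma appear in \cite[Section 2.2]{HUV}. We give a short proof.

\begin{Lemma}\label{lem:two}
Let $S$ be an atriodic set.
\begin{enumerate}
\item[(a)] The intersection of two continua in $S$ has at most two components.
\item[(b)] For $x,y\in S$, at most two continua in $S$ are irreducible between $x$ and $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Suppose that $K\cap M$ has three distinct components, and choose pairwise disjoint neighbourhoods of them. Lemma~\ref{lem:bump} with $F=M$ gives continua $L_1,L_2,L_3\subset K$ as in Lemma~\ref{lem:legs}, a contradiction.

(b) Suppose that $K_1,K_2,K_3$ are three such continua. For $i\neq j$, irreducibility and (a) show that $K_i\cap K_j$ has exactly two components, $P_{ij}\ni x$ and $Q_{ij}\ni y$. Since $S$ is atriodic, we may assume that $K_1\subset K_2\cup K_3$, that is,
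\[K_1=(P_{12}\cup P_{13})\cup(Q_{12}\cup Q_{13}).\]
As $K_1$ is connected, after interchanging $2$ and $3$ if necessary, there is a point $z\in P_{12}\cap Q_{13}$. It lies in $K_2\cap K_3$. Interchanging $x$ with $y$ and, at the same time, $2$ with $3$ preserves the set $P_{12}\cap Q_{13}$, so we may assume that $z\in P_{23}$. By irreducibility,
\[K_1=P_{12}\cup Q_{13}\quad\text{and}\quad K_3=P_{23}\cup Q_{13}.\]
Neither of $K_1,K_3$ contains the other, and $y\in Q_{13}\setminus(P_{12}\cup P_{23})$. Hence the continua $P_{12},P_{23},Q_{13}$, which all contain $z$, form a weak triod in $S$, a contradiction.
\end{proof}

For the plane, the following is Moore's theorem \cite{Moore}. The extension to surfaces, that is, separable metrizable $2$-manifolds, is a standard argument, which we include for completeness.

\begin{Proposition}\label{prop:surface}
Every surface is countably triodic.
\end{Proposition}
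\begin{proof}
Attaching a collar, we may assume that the surface $\Sigma$ has no boundary. Suppose that it contains uncountably many pairwise disjoint weak triods. Fix a countable family of closed discs that includes arbitrarily small neighbourhoods of every point. For each of the weak triods $T=K_1\cup K_2\cup K_3$, choose pairwise disjoint discs $D_1,D_2,D_3$ from this family such that $D_i$ meets $K_i$ and misses $K_j$ for $j\neq i$. Passing to an uncountable subfamily, we may assume that the discs do not depend on $T$, and that the discs and all the $T$ lie in the interior of one compact connected subsurface. Capping its boundary, we may assume that $\Sigma$ is a closed connected surface.

Take $m$ of the weak triods, together with pairwise disjoint open neighbourhoods. Inside the neighbourhood of $T$, choose connected open sets $O_i\supset K_i$ that miss $D_j$ for $j\neq i$. Starting at a point of $K_1\cap K_2\cap K_3$, follow an arc in $O_i$ until it first meets $D_i$, at a point $e_i$. The union of these three arcs contains a simple triod with endpoints $e_1,e_2,e_3$, which meets the discs only at these points. Adding radii of the discs to the $m$ simple triods, we embed the complete bipartite graph $K_{3,m}$ in $\Sigma$. Euler's formula gives $3m\leq 2(m+3-\chi(\Sigma))$, which fails for large $m$.
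\end{proof}

\subsection{Hyperspaces and Uniformization}

Let $X$ be a Polish space. We write $\cC(X)$ for the Polish space of continua in $X$ with the Vietoris topology. It is a Borel subset of the Effros Borel space $\cF(X)$ of non-empty closed sets. If $Y\subset X$ is $G_\delta$, then $\cC(Y)$ is $G_\delta$ in $\cC(X)$. The arcs and the simple closed curves form Borel subsets of $\cC(X)$, and the set of endpoints of an arc is a Borel function of the arc, see \cite{BP} and \cite[Section 2.3]{HUV}. We fix a Borel map $\sel\colon\cF(X)\to X$ with $\sel(F)\in F$ for all $F$ \cite[Theorem 12.13]{Kechris}.

Throughout, $\cW$ is a countable base of $X$ that contains $\emptyset$ and is closed under finite unions. Thus, whenever $K$ is compact and $V\supset K$ is open, there is $W\in\cW$ with $K\subset W\subset V$. Until Section~\ref{sec:chain}, $d\leq 1$ is a complete compatible metric on $X$, $d_H$ is the associated Hausdorff metric, and $B(K,r)$ is the open $r$-neighbourhood of $K$.

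\begin{Theorem}[Lusin--Souslin, {\cite[Theorem 15.1]{Kechris}}]\label{thm:LS}
The image of a continuous injection between Polish spaces is Borel.
\end{Theorem}

\begin{Theorem}[Arsenin--Kunugui, {\cite[Theorem 35.46]{Kechris}}]\label{thm:AK}
Let $S$ be a standard Borel space, let $Y$ be Polish, and let $P\subset S\times Y$ be a Borel set whose sections $P_s$ are $\sigma$-compact. Then the projection of $P$ to $S$ is Borel, and $P$ has a Borel uniformization.
\end{Theorem}

\begin{Remark}\label{rem:closure}
In this situation, $s\mapsto\overline{P_s}$ is a Borel map from the projection of $P$ to $\cF(Y)$. To see this, apply the theorem to $P\cap(S\times V)$ for open $V\subset Y$.
\end{Remark}

\section{Atriodic Connection Relations}

In this section, $X$ is an arbitrary Polish space. We deal with the classes that contain no triods, in a setting that covers arcs and continua at once.

\begin{Definition}
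A family $\cH\subset\cC(X)$ is an \emph{atriodic system} if it is closed under subcontinua and under unions of two intersecting members, and none of its members is a weak triod. On the set $\bigcup\cH$ we define an equivalence relation $E_\cH$ by letting $xE_\cH y$ if some member of $\cH$ contains $x$ and $y$. The class of $x$ is denoted by $[x]_\cH$, and $\cH[x]$ is the family of members of $\cH$ contained in this class.
\end{Definition}

For example, $\cC(S)$ is an atriodic system for every atriodic set $S\subset X$. The members of an atriodic system that contain a given point form a family with the following property:
\begin{equation}\tag{$*$}\label{star}
\text{among any three members, one is contained in the union of the other two.}
\end{equation}
This property will be our substitute for local compactness.

\begin{Lemma}\label{lem:bounded}
Let $\cR$ be a family of compact subsets of $X$ satisfying \eqref{star}, and let $K\in\cR$. Then there are $W\in\cW$ disjoint from $K$ and $L,L'\in\cR$ such that every member of $\cR$ disjoint from $W$ is contained in $L\cup L'$.
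\end{Lemma}
\begin{proof}
If $K$ contains all members of $\cR$, take $W=\emptyset$ and $L=L'=K$. Otherwise, choose $L\in\cR$ and $U\in\cW$ such that $U$ meets $L$ and misses $K$. If $K\cup L$ contains all members disjoint from $U$, take $W=U$ and $L'=K$. Otherwise, choose $L'\in\cR$ disjoint from $U$, and $V\in\cW$ that meets $L'$ and misses $K\cup L$. Put $W=U\cup V$, and let $M\in\cR$ be disjoint from $W$. The set $U$ shows that $L\not\subset L'\cup M$, and $V$ shows that $L'\not\subset L\cup M$. So $M\subset L\cup L'$ by \eqref{star}.
\end{proof}

\begin{Lemma}\label{lem:sigma}
Let $\cH$ be an atriodic system and let $x\in\bigcup\cH$. There are countably many members of $\cH[x]$ such that every member of $\cH[x]$ is contained in one of them. Consequently, $\cH[x]$ and $[x]_\cH$ are $\sigma$-compact. If $\cH$ is Borel, then so are $\bigcup\cH$ and $E_\cH$.
\end{Lemma}
\begin{proof}
The family $\cR=\{K\in\cH:x\in K\}$ satisfies \eqref{star} and is closed under finite unions. For each $W\in\cW$ for which this is possible, fix $S_W\in\cR$ that contains all members of $\cR$ disjoint from $W$. Every member of $\cH[x]$ lies in a member of $\cR$, and hence in some $S_W$ by Lemma~\ref{lem:bounded}. Therefore $\cH[x]=\bigcup_W\cC(S_W)$ and $[x]_\cH=\bigcup_W S_W$. For the last assertion, note that $\bigcup\cH=\{x:\{x\}\in\cH\}$, and apply Theorem~\ref{thm:AK} to $\{(x,y,K):K\in\cH,\ x,y\in K\}$.
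\end{proof}

For closed $F\subset X$, the family $\cH|F=\cH\cap\cC(F)$ is again an atriodic system. Its classes need not be closed. The next lemma finds a canonical compact set in each class that is cut out of a larger one.

\begin{Lemma}\label{lem:anchor}
Let $\cH$ be an atriodic system, let $F\subset X$ be closed, and let $x\in F\cap\bigcup\cH$ be such that $[x]_\cH\not\subset F$. Put $A=[x]_{\cH|F}$ and
\[Z=\bigcap\{K\in\cH: K\cap A\neq\emptyset,\ K\not\subset F\}.\]
Then $Z$ is a compact subset of $A$. If $A$ is not compact, then $Z\neq\emptyset$.
\end{Lemma}
\begin{proof}
Let $\cG$ be the family whose intersection is $Z$. It is non-empty because $[x]_\cH\not\subset F$. Take $K\in\cG$ and a component $P$ of $K\cap F$ that meets $A$. Then $P\subset A$. By Lemma~\ref{lem:bump}, every neighbourhood of $P$ contains a member of $\cG$, so $Z\subset P$.

Suppose that $A$ is not compact. Then no member of $\cH$ contains $A$, since otherwise $\overline A$ would belong to $\cH|F$ and hence be equal to $A$. Let $K,K'\in\cG$, and choose $L\in\cH$ with $L\subset A$ that meets both of them. As $K\cup K'\cup L\in\cH$, there is $L'\in\cH$ with $L\subset L'\subset A$ and $L'\not\subset K\cup K'\cup L$. The continua $K\cup L$, $K'\cup L$ and $L'$ have a common point, and their union is not a weak triod. Hence $K\subset K'\cup L'$ or $K'\subset K\cup L'$. Since $L'\subset F$, one of the sets $K\setminus F$ and $K'\setminus F$ contains the other.

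Thus the non-empty sets $K\setminus F$, $K\in\cG$, are linearly ordered by inclusion. So $\cG$ is a family of compact sets with the finite intersection property, and $Z\neq\emptyset$.
\end{proof}

In the locally compact case, hypersmoothness is obtained in \cite{HUV} by exhausting the space with compact sets; compare also \cite{Solecki}. We exhaust each class with closed sets chosen for that class.

\begin{Theorem}\label{thm:system}
Let $\cH$ be a Borel atriodic system in a Polish space. Then $E_\cH$ is hypersmooth.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:sigma} and Remark~\ref{rem:closure}, the map $s(x)=\sel(\overline{[x]_\cH})$ is Borel on $\bigcup\cH$. It is constant on classes. On the invariant Borel set where $s(x)\in[x]_\cH$, it reduces $E_\cH$ to equality. It remains to consider the invariant Borel set $N=\{x:s(x)\notin[x]_\cH\}$.

For $x\in N$ and $n\in\N$, let
\[F_n(x)=\{y\in X:d(y,s(x))\geq 2^{-n}\},\qquad N_n=\{x\in N:x\in F_n(x)\}.\]
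For $x\in N_n$, put $A_n(x)=[x]_{\cH|F_n(x)}$. Since $s$ is constant on classes, these sets partition $N_n$. Let $R_n$ be the equivalence relation on $N$ whose classes are the sets $A_n(x)$ and the singletons of $N\setminus N_n$. The sequence $(R_n)$ is increasing. Its union is $E_\cH|_N$, because a member of $\cH[x]$ is compact and misses $s(x)$, and so lies in some $F_n(x)$. We show that each $R_n$ is smooth.

Let $x\in N_n$. As $s(x)\in\overline{[x]_\cH}$, we have $[x]_\cH\not\subset F_n(x)$. Let $Z_n(x)\subset A_n(x)$ be the compact set given by Lemma~\ref{lem:anchor}. For $z\in X$ we have
\begin{align*}
z\in A_n(x)&\iff\exists L\in\cH\ \big(x,z\in L\subset F_n(x)\big),\\
z\notin Z_n(x)&\iff\exists K,L\in\cH\ \big(x\in L\subset F_n(x),\ K\cap L\neq\emptyset,\ K\not\subset F_n(x),\ z\notin K\big).
\end{align*}
The conditions in parentheses are Borel in all variables. For fixed $(x,z)$, the set of witnesses is the intersection of $\cH[x]$, respectively $\cH[x]^2$, with a closed set and an open set. It is therefore $\sigma$-compact. By Theorem~\ref{thm:AK}, the relations $z\in A_n(x)$ and $z\in Z_n(x)$ are Borel, and so is the set $\{x\in N_n:Z_n(x)\neq\emptyset\}$.

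Put $\Phi_n(x)=Z_n(x)$ if this set is non-empty, and $\Phi_n(x)=A_n(x)$ otherwise. By Lemma~\ref{lem:anchor}, $\Phi_n(x)$ is a non-empty compact subset of $A_n(x)$. It depends only on the $R_n$-class of $x$, and $\Phi_n$ is Borel by Remark~\ref{rem:closure}. Hence $\sel\circ\,\Phi_n$, extended by the identity on $N\setminus N_n$, is a Borel reduction of $R_n$ to equality.
\end{proof}

\section{Arc-connection Relation}

We now extend the main theorem of \cite{HUV} beyond the plane. The first step is due to Debs and Saint Raymond \cite{DSR} for planar spaces. We follow their approach through the arc metric and check that it needs no embedding.

\begin{Lemma}\label{lem:arcclass}
Let $X$ be a Polish space in which every family of pairwise disjoint simple triods is countable. Then every arc component $C$ of $X$ that contains a simple triod is Borel.
\end{Lemma}
\begin{proof}
Let $\delta(x,y)$ be the infimum of the $d$-diameters of paths from $x$ to $y$, with $\delta(x,y)=1$ if there is no such path. This is a metric with $\delta\geq d$. Paths are $\delta$-continuous, and arc components are $\delta$-closed. The metric $\delta$ is complete. Indeed, if $\delta(x_n,x_{n+1})<2^{-n}$ for all $n$, then $(x_n)$ has a $d$-limit $x$, and concatenating paths gives $\delta(x_n,x)\leq 2^{-n+1}$.

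The set of vertices of simple triods is $\delta$-separable. Otherwise, for some $r>0$, uncountably many vertices would have mutual $\delta$-distances greater than $2r$, and simple triods of diameter less than $r$ with these vertices would be pairwise disjoint. Let $Z$ be the $\delta$-closure of the set of vertices. By Theorem~\ref{thm:LS}, both $Z$ and $Z\cap C$ are Borel in $X$. Moreover, $J\cap Z$ is compact for every arc $J$.

Let $G$ be the set of triples $(x,z,J)$ such that $z\in Z\cap C$, $J$ is an arc with endpoints $x$ and $z$, and $J\cap Z=\{z\}$. The sets $(J\cap Z)\setminus\{z\}$ are $\sigma$-compact, so $G$ is Borel by Theorem~\ref{thm:AK}. Its projection to the first coordinate is $C\setminus Z$, since an arc from $x\in C\setminus Z$ to a vertex has a first point in $Z$. By Theorem~\ref{thm:AK} again, it suffices to show that each $x$ occurs with at most two arcs.

Let $J_1,J_2,J_3$ occur with $x$, and parametrize $J_i$ by a homeomorphism $\gamma_i\colon[0,1]\to J_i$ with $\gamma_i(0)=x$. For $0<t<1$, the Peano continuum $\bigcup_i\gamma_i[0,t]$ misses $Z$, so it is an arc or a simple closed curve by (C4). Taking $t=1/2$, we see that two of the arcs, say $J_1$ and $J_2$, share a non-degenerate initial subarc. Then, for every $t<1$, one of $\gamma_1[0,t]$ and $\gamma_2[0,t]$ contains the other. Letting $t\to1$, one of $J_1$ and $J_2$ contains the other. Each meets $Z$ only in its last point, so $J_1=J_2$.
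\end{proof}

The countable family of arcs in the next proof is a variant of the one used in \cite{HUV,Uyar}. Theorem~\ref{thm:system} takes the place of the treeing constructed there.

\begin{Theorem}\label{thm:arc}
Let $X$ be a Polish space in which every family of pairwise disjoint simple triods is countable. Then $E^A_X$ is Borel and $E^A_X\Bleq E_0$.
\end{Theorem}
\begin{proof}
Only countably many arc components contain a simple triod, and they are Borel by Lemma~\ref{lem:arcclass}. So it is enough to consider the Borel set $N$ formed by the remaining ones. Let $\cH$ consist of all singletons, arcs and simple closed curves in $N$. By (C4), this is an atriodic system. It is Borel, because an arc-wise connected continuum $K$ lies in $N$ exactly when $\sel(K)\in N$. Hence $E^A_X|_N=E_\cH$ is Borel and hypersmooth by Theorem~\ref{thm:system}.

Let $U,V\in\cW$ be non-empty with $d(U,V)>0$. Call an arc $J\subset N$ a \emph{$(U,V)$-crossing} if its endpoints $a,b$ satisfy $J\cap\overline U=\{a\}$ and $J\cap\overline V=\{b\}$. Distinct $(U,V)$-crossings in one arc or simple closed curve can only meet at their endpoints, and they have diameter at least $d(U,V)$. So every member of $\cH$ contains only finitely many of them. By Lemma~\ref{lem:sigma}, each $E_\cH$-class contains only countably many crossings for all pairs $(U,V)$ together. Also, every arc in $N$ contains a crossing.

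It follows that the set $S$ of endpoints of crossings meets each non-degenerate $E_\cH$-class in a non-empty countable set, and $S$ is Borel by Theorem~\ref{thm:AK}. We have $E_\cH|_S\Bleq E_0$ by Theorem~\ref{thm:known}(b). Applying Theorem~\ref{thm:AK} to $E_\cH\cap(N\times S)$, we see that the union $N'$ of the non-degenerate classes is Borel and that $E_\cH|_{N'}\Bleq E_\cH|_S$. On $N\setminus N'$ the relation is equality.
\end{proof}

\begin{Corollary}\label{cor:dichotomy}
Let $X$ be any Polish space and let $T$ be a simple triod. If $2^\N\times T$ does not embed in $X$, then $E^A_X\Bleq E_0$.
\end{Corollary}
\begin{proof}
By a theorem of van Douwen \cite{vD}, a Polish space that contains uncountably many pairwise disjoint copies of a compact metrizable space $K$ contains a copy of $2^\N\times K$. So Theorem~\ref{thm:arc} applies.
\end{proof}

\section{Continuum-connection Relation}

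For planar $G_\delta$ sets, it was shown in \cite{HUV} that $E^C_X$ is Borel provided that all its classes are. The main task of this section is to prove that the classes are indeed Borel.

For $P\subset X$, let $\cB(P)$ be the family of all $K\in\cC(X)$ such that, for every open $V\supset K$, the continuum component of $V$ containing $K$ meets $P$. It is enough to test this for $V\in\cW$. This family plays the role of the set $Z$ in Lemma~\ref{lem:arcclass}.

\begin{Lemma}\label{lem:BP}
Let $X$ be a Polish space and let $P\subset X$ be countable. Then $\cB(P)$ is Borel.
\end{Lemma}
\begin{proof}
For $K,L\in\cC(X)$, let $\rho(K,L)$ be the infimum of all $r>0$ for which there is a continuum $M$ with
\[K\cup L\subset M\subset B(K,r)\cap B(L,r),\]
and put $\rho(K,L)=1$ if there is no such $r$. Then $d_H\leq\rho\leq1$. If $M$ works for $K,L,r$ and $M'$ works for $L,L',r'$, then $M\cup M'$ works for $K,L',r+r'$. Taking $M=K\cup L$ shows that $\rho(K,L)=d_H(K,L)$ whenever $K\cap L\neq\emptyset$. In particular, $\rho$ is a metric.

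To see that $\rho$ is complete, suppose that $\rho(K_n,K_{n+1})<2^{-n}$ for all $n$, as witnessed by continua $M_n$. Since $d_H$ is complete, $(K_n)$ and $(M_n)$ converge in $d_H$ to the same $K\in\cC(X)$. The set $M^*_n=K\cup\bigcup_{m\geq n}M_m$ is compact, being the union of a compact family of compact sets. It is connected, because $\bigcup_{m\geq n}M_m$ is connected and dense in it. As $K_n\cup K\subset M^*_n$ and $M^*_n\to K$ in $d_H$, we get $\rho(K_n,K)\to0$.

For each $p\in P$, the metrics $\rho$ and $d_H$ agree on $\{K\in\cC(X):p\in K\}$. Hence the family $\cG$ of continua that meet $P$ is $\rho$-separable. A continuum $K$ lies in the $\rho$-closure of $\cG$ if and only if, for every $r>0$, some continuum $M$ with $K\subset M\subset B(K,r)$ meets $P$. So this closure is $\cB(P)$. Thus $(\cB(P),\rho)$ is a Polish space that injects continuously into $\cC(X)$, and Theorem~\ref{thm:LS} applies.
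\end{proof}

\begin{Proposition}\label{prop:class}
Let $X$ be a countably triodic Polish space. Then every continuum component $C$ of $X$ that contains a weak triod is Borel.
\end{Proposition}
\begin{proof}
Let $\mathcal T$ be a maximal family of pairwise disjoint weak triods in $X$. It is countable, so $D=\bigcup\mathcal T$ is $\sigma$-compact. By maximality, the $G_\delta$ set $Y=X\setminus D$ is atriodic. In particular, $C$ meets $D$. Each $W\in\cW$ has only countably many continuum components that are not atriodic. Choose a point in each of them, for every $W\in\cW$, and let $P$ be the resulting countable set. Define
\[\cA=\cB(P)\cup\{K\in\cC(X):K\cap D\neq\emptyset\}.\]
Both $\cB(P)$ and $\cA$ are closed under passing to larger continua.

\medskip\noindent\emph{Claim 1. A continuum $K$ that meets three members of $\mathcal T$ belongs to $\cB(P)$.}

Let $K\subset W\in\cW$. It suffices to find a weak triod in the continuum component of $W$ containing $K$. This is clear if $K$ contains one of the three members $T_1,T_2,T_3$. Otherwise, Lemma~\ref{lem:bump} gives continua $L_i\subset T_i\cap W$ that meet $K$ and are not contained in $K$, and Lemma~\ref{lem:legs} applies.

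\medskip\noindent\emph{Claim 2. The family $\cA$ is closed under intersections of decreasing sequences.}

Let $K_n\in\cA$ decrease to $K$, and suppose that $K\notin\cB(P)$. An open set witnessing this contains some $K_m$, so $K_n\notin\cB(P)$ for all $n\geq m$. Hence these $K_n$ meet $D$. By Claim~1, $K_m$ meets at most two members of $\mathcal T$, so $K_m\cap D$ is compact. Therefore $K\cap D\neq\emptyset$.

\medskip
For $W\in\cW$ and $x\in Y\setminus W$, let $Q_W(x)$ be the closure in $X$ of the continuum component of $x$ in $Y\setminus W$. Since $\cC(Y\setminus W)$ is a Borel atriodic system, the map $Q_W\colon Y\setminus W\to\cF(X)$ is Borel by Lemma~\ref{lem:sigma} and Remark~\ref{rem:closure}.

\medskip\noindent\emph{Claim 3. For every $x\in C\cap Y$ there is $W\in\cW$ such that $x\notin W$ and $Q_W(x)\in\cA$.}

As $C$ meets $D$, some member of $\cA$ contains $x$. By Claim~2 and (C1), there is a minimal such member $K$. Every proper subcontinuum of $K$ containing $x$ then lies in $Y$.

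Let $\cR$ be the closure in $\cC(X)$ of $\{L\in\cC(Y):x\in L\}$. The latter family satisfies \eqref{star}. So does $\cR$, because an inclusion $L_1\subset L_2\cup L_3$ is preserved under limits. We have $K\in\cR$. This is trivial if $K=\{x\}$, and otherwise $K$ is, by (C2), a limit of finite unions of proper subcontinua containing $x$.

By Lemma~\ref{lem:bounded}, there is $W\in\cW$ disjoint from $K$ such that all members of $\cR$ disjoint from $W$ lie in one compact subset of $X$. Hence $Q_W(x)$ is compact, and so it is a continuum. It contains $x$ and all proper subcontinua of $K$ through $x$, so it contains $K$ by (C2). Thus $Q_W(x)\in\cA$.

\medskip
Finally, let
\[\cA_C=\{K\in\cA:K\subset C\}=\cB(P\cap C)\cup\{K\in\cC(X):K\cap D\cap C\neq\emptyset\}.\]
The set $D\cap C$ is the union of a subfamily of $\mathcal T$, so it is $\sigma$-compact. Together with Lemma~\ref{lem:BP}, this shows that $\cA_C$ is Borel in $\cC(X)$, and hence in $\cF(X)$. We have
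\[C=(D\cap C)\cup\bigcup_{W\in\cW}\{x\in Y\setminus W:Q_W(x)\in\cA_C\}.\]
The inclusion $\subset$ follows from Claim~3, and $\supset$ holds because $x\in Q_W(x)$. So $C$ is Borel.
\end{proof}

In view of Proposition~\ref{prop:surface}, the next theorem answers Questions 1 and 2 of \cite{HUV}.

\begin{Theorem}\label{thm:continuum}
Let $X$ be a countably triodic Polish space. Then $E^C_X$ is Borel and $E^C_X\Bleq E_1$. Moreover, the union of all $E^C_X$-classes that meet a given closed set is Borel.
\end{Theorem}
\begin{proof}
Only countably many classes contain a weak triod, and these are Borel by Proposition~\ref{prop:class}. So the union $N$ of the atriodic classes is Borel. The family $\cC(N)=\{K\in\cC(X):\sel(K)\in N\}$ is a Borel atriodic system, and its equivalence relation is $E^C_X|_N$. The first assertion follows from Theorems~\ref{thm:system} and~\ref{thm:known}(a).

If $F\subset X$ is closed, then $E^C_X\cap(N\times F)$ has $\sigma$-compact sections by Lemma~\ref{lem:sigma}, so its projection to $N$ is Borel. The other classes that meet $F$ are Borel and countable in number.
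\end{proof}

Theorem~\ref{thm:known}(c) now leaves only three possibilities.

\begin{Corollary}
Let $X$ be a $G_\delta$ subset of a surface. Then $E^C_X$ is smooth, or $E^C_X\Bsim E_0$, or $E^C_X\Bsim E_1$.
\end{Corollary}

\section{Chain Continuum-connection Relation}\label{sec:chain}

In this section, diameters refer to an arbitrary compatible metric on $X$, which need not be complete. As in \cite{HUV}, we write $E^{CC,\varepsilon}_X$ for the relation of being joined by an $\varepsilon$-chain, so that $E^{CC}_X=\bigcap_{n\geq1}E^{CC,1/n}_X$.

The relation $E^{CC,\varepsilon}_X$ is generated by the relations $E^C_U$ for open sets $U$ of diameter less than $\varepsilon$. In general, an equivalence relation generated by Borel ones is only analytic. What helps here is that there are few ways to leave an atriodic continuum component.

\begin{Lemma}\label{lem:exits}
Let $U,V\subset X$ be open and let $A$ be an atriodic continuum component of $U$. Let $B$ be the union of those continuum components of $V$ that are not contained in $U$. Then $A\cap B$ is the union of at most two continuum components of $U\cap V$, and these are $\sigma$-compact.
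\end{Lemma}
\begin{proof}
Clearly, $A\cap B$ is a union of continuum components of $U\cap V$. Suppose that $H_1,H_2,H_3$ are three of them. Choose points $z_i\in H_i$ and a continuum $M\subset A$ containing all three. Since $z_i\in B$, there is a continuum $K_i\subset V$ with $z_i\in K_i\not\subset U$. Lemma~\ref{lem:bump} gives continua $L_i$ such that $z_i\in L_i\subset K_i\cap U$ and $L_i\not\subset M$. Then $L_i\subset H_i$, so the $L_i$ are pairwise disjoint. By Lemma~\ref{lem:legs}, $A$ contains a weak triod, a contradiction. Each of the components $H$ is $\sigma$-compact by Lemma~\ref{lem:sigma} applied to $\cC(H)$.
\end{proof}

\begin{Proposition}\label{prop:eps}
Let $X$ be a countably triodic Polish space and let $\varepsilon>0$. Then $E^{CC,\varepsilon}_X$ is Borel.
\end{Proposition}
\begin{proof}
Let $\cU$ be the set of non-empty members of $\cW$ of diameter less than $\varepsilon$, with the discrete topology. A continuum has diameter less than $\varepsilon$ if and only if it lies in a member of $\cU$. The topological sum
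\[\widetilde X=\{(U,x)\in\cU\times X:x\in U\}\]
is a countably triodic Polish space. For $a=(U,x)\in\widetilde X$, put $U_a=U$ and let $A_a$ be the continuum component of $x$ in $U$. Thus $\{U_a\}\times A_a$ is the continuum component of $a$ in $\widetilde X$. Write $a\to b$ if
\[A_a\text{ is atriodic},\qquad A_b\not\subset U_a,\qquad A_a\cap A_b\neq\emptyset.\]

This relation is Borel. Indeed, by Theorem~\ref{thm:continuum}, the relation $z\in A_a$ is Borel, and the first condition excludes only countably many Borel components. The second condition is Borel by the last assertion of that theorem, applied to the closed subset $V\setminus U$ of $V$ for each pair $U,V\in\cU$. When these two conditions hold, $A_a\cap A_b$ is $\sigma$-compact by Lemma~\ref{lem:exits}, so Theorem~\ref{thm:AK} takes care of the third. Whether $a\to b$ depends only on the components of $a$ and $b$. By Lemma~\ref{lem:exits}, each set $\{b:a\to b\}$ consists of countably many components of $\widetilde X$.

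Let $R_0=E^C_{\widetilde X}$, and let $aR_{k+1}c$ if there is $b$ with $aR_kb$ and $b\to c$. By induction, each set $\{b:aR_kb\}$ consists of countably many components. So, for fixed $(a,c)$, the set $\{b:aR_kb,\ b\to c\}$ consists of countably many atriodic components, and it is $\sigma$-compact by Lemma~\ref{lem:sigma}. By induction and Theorem~\ref{thm:AK}, every $R_k$ is Borel. Say that $x\in X$ \emph{reaches} $b$ if $(U,x)R_kb$ for some $k$ and some $U\in\cU$ containing $x$. This is a Borel relation.

Let $\Gamma\subset\widetilde X$ be a countable set that meets every component of $\widetilde X$ which is not atriodic. We claim that $xE^{CC,\varepsilon}_Xy$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $x$ reaches $(V,y)$ for some $V\in\cU$ containing $y$;
\item[(ii)] there are $b,c\in\Gamma$ such that $x$ reaches $b$, $y$ reaches $c$, and $A_b$ and $A_c$ lie in the same $E^{CC,\varepsilon}_X$-class.
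\end{enumerate}
Both conditions are Borel in $(x,y)$, as the last clause of (ii) merely specifies a subset of the countable set $\Gamma^2$. So the claim finishes the proof.

Each of (i) and (ii) clearly implies $xE^{CC,\varepsilon}_Xy$. Conversely, an $\varepsilon$-chain joining $x$ and $y$ yields $a_0,\dots,a_k\in\widetilde X$ such that $x\in A_{a_0}$, $y\in A_{a_k}$, and consecutive sets $A_{a_i}$ intersect. Take such a sequence with $k$ minimal, and let $|i-j|=1$. If $A_{a_j}\subset U_{a_i}$, then $A_{a_j}\subset A_{a_i}$, and $a_j$ could be deleted. Hence $a_i\to a_j$ whenever $A_{a_i}$ is atriodic. If all the $A_{a_i}$ are atriodic, we obtain (i). Otherwise, $x$ reaches the first $a_i$ for which $A_{a_i}$ is not atriodic, and $y$ reaches the last one. Replacing these two terms by points of $\Gamma$ in the same components gives (ii).
\end{proof}

It was observed in \cite[Section 5]{HUV} that, in the plane, Borelness of the relations $E^{CC,\varepsilon}_X$ is all that is missing for a reduction to $E_0$. We follow the argument given there. The result answers Questions 3 and 4 of that paper and completes the proof of the Main Theorem.

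\begin{Theorem}\label{thm:chain}
Let $X$ be a countably triodic Polish space with any compatible metric. Then $E^{CC}_X$ is Borel and $E^{CC}_X\Bleq E_0$.
\end{Theorem}
\begin{proof}
Borelness follows from Proposition~\ref{prop:eps}. For $n\geq1$, enumerate without repetition the countably many $E^{CC,1/n}_X$-classes that contain a weak triod, and let $X_n$ be their union. The set $X_\infty=\bigcap_nX_n$ is Borel and $E^{CC}_X$-invariant. Sending $x\in X_\infty$ to the sequence of the indices of its classes is a Borel reduction of $E^{CC}_X|_{X_\infty}$ to equality on $\N^\N$. By Theorem~\ref{thm:arc}, it remains to show that $E^{CC}_X$ and $E^A_X$ agree on $X\setminus X_\infty$.

The inclusion $E^A_X\subset E^{CC}_X$ is clear. Suppose that $xE^{CC}_Xy$ and $x\notin X_n$. Then the $E^{CC,1/n}_X$-class $S$ of $x$ is atriodic. For $m\geq n$, let $L_m\subset S$ be the union of a $1/m$-chain joining $x$ and $y$. By (C1) and Lemma~\ref{lem:two}(b), a single continuum $K$ irreducible between $x$ and $y$ lies in infinitely many $L_m$. By Lemma~\ref{lem:two}(a), each term of the corresponding chains meets $K$ in at most two components. So $K$ is a finite union of continua of diameter less than $1/m$ for infinitely many $m$. By (C3), $K$ is arc-wise connected, and hence $xE^A_Xy$.
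\end{proof}

\begin{Remark}\label{rem:optimal}
Examples from \cite{HUV}, which rest on Solecki's work on composants \cite{Solecki}, show that none of the three bounds can be lowered. The Knaster continuum $K$ satisfies $E^{CC}_K=E^A_K\Bsim E_0$, and the pseudo-arc with one point removed is a planar space $X$ with $E^C_X\Bsim E_1$. Neither hypothesis of the Main Theorem can be dropped. The same paper constructs a Polish subspace of $\R^3$ whose three relations are not Borel, and an $F_\sigma$ subset of the plane whose three relations are not analytic.
\end{Remark}

\section{Questions}

The fifth question of \cite{HUV} concerns the arc-connection relation of a universal tree-like continuum. Such a continuum contains uncountably many pairwise disjoint simple triods, so our results do not apply to it. We end with two further questions. For the first, define a \emph{weak $n$-od} as the union of $n$ continua with a common point, none of which is covered by the others.

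\begin{Question}
Let $n\geq4$, and let $X$ be a Polish space with no uncountable family of pairwise disjoint weak $n$-ods. Must $E^C_X$ and $E^{CC}_X$ be Borel?
\end{Question}

The proof of Theorem~\ref{thm:system} does not tell which spaces attain the upper bound.

\begin{Question}
Is there a topological characterization of the $G_\delta$ sets $X\subset\R^2$ for which $E^C_X\Bsim E_1$?
\end{Question}

\end{document}
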